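# A short proof that every graph has a spanning tree with constant average distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham, Bartal and Neiman proved that every weighted graph has a spanning tree with scaling distortion $O(1/\sqrt\varepsilon)$, and that every finite metric embeds into an ultrametric with the same bound. We give one short, self-contained proof of both theorems. We discount the edges of a single path and split the graph in two according to how much each vertex saves. A covering argument on the line selects the threshold. With a random threshold, the same recursion proves their probabilistic theorem with a better bound.

## 1. Introduction

Let $G=(V,E,w)$ be a connected graph with $n\ge2$ vertices, positive edge lengths and shortest-path metric $d$. For a metric $d'\ge d$ on $V$, the *distortion* of a pair $\{u,v\}$ is $d'(u,v)/d(u,v)$. The metric $d'$ has *scaling distortion* $\alpha$ if, for every $\varepsilon\in(0,1)$, at most $\varepsilon\binom n2$ pairs have distortion above $\alpha(\varepsilon)$. Its *$\ell_q$-distortion* is the $L_q$ norm of the distortion of a uniformly random pair.

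**Theorem 1.** *There are a spanning tree $T$ of $G$ and an ultrametric $U$ on $V$, with $d\le d_T\le U$, such that for every $t>0$,*
$$\#\bigl\{\{u,v\}: U(u,v)>t\,d(u,v)\bigr\}\le\Bigl(\frac{6000}{t}\Bigr)^2\binom n2 .$$
*Thus both $d_T$ and $U$ have scaling distortion $6000/\sqrt\varepsilon$. For fixed $q$, their $\ell_q$-distortion is $O(1)$ if $1\le q<2$, $O(\sqrt{\log n})$ if $q=2$, and $O(n^{1-2/q})$ if $2<q\le\infty$.*

Every finite metric is the metric of a weighted complete graph. So Theorem 1 contains both Theorem 1 (ultrametrics) and Theorem 2 (spanning trees) of Abraham, Bartal and Neiman [1]. Their remaining theorem is the following statement with the weaker bound $\tilde O(\log^2(1/\varepsilon))$.

**Theorem 2.** *There is a random spanning tree $T$ of $G$ such that, for every $\varepsilon\in(0,1)$, all but at most $\varepsilon\binom n2$ pairs satisfy*
$$\mathbb E\,d_T(u,v)\le O\bigl(\Lambda\log^2(2\Lambda)\bigr)\,d(u,v),\qquad \Lambda=\log_2(2/\varepsilon).$$
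*In particular, the expected distortions have $L_q$ norm $O(1)$ for every fixed $q<\infty$.*

### Previous work

Scaling distortion originates with Kleinberg, Slivkins and Wexler [9]. The order $1/\sqrt\varepsilon$ is optimal, even for arbitrary tree metrics [1].

The only proof of the spanning-tree theorem that I know is that of [1], whose arXiv version I describe. It adapts the star decomposition of Elkin, Emek, Spielman and Teng [6], in which the radius can grow at every level. It controls this growth with shrinking cone widths and a system of "reset clusters". The radius bound and the count of distorted pairs each require nested inductions. The later work [5] uses the theorem as a black box.

The petal decomposition of Abraham and Neiman [3], which builds on the highways of [2], controls the radius differently. One could substitute it for the star decomposition, but a complete proof would then include its analysis as well as a threshold lemma and a count. Elkin and Neiman [7] use petals to obtain spanning trees with optimal prioritized distortion. Converting that result by the reduction in [5] gives scaling distortion worse than $1/\varepsilon$, so it does not yield Theorem 1. Hajiaghayi [8] recently used a variant of petals to obtain the optimal expected distortion $O(\log n)$ for all pairs. That bound is better than Theorem 2 when $\varepsilon$ is polynomially small.

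### What is new

The contribution is the proof of Theorem 1. It occupies Sections 2–4, uses no outside result, and makes three simplifications.

1. **A two-way split by one function.** The function is a difference of two distances from the root. One induction bounds the tree's radius for every choice of thresholds. There are no cone metrics, multiway decompositions, depth-dependent parameters or resets. We never need radii to decrease.
2. **One inequality for all $\varepsilon$.** Giving the point of rank $i$ mass $1/\sqrt i$ replaces the critical value $\hat\varepsilon$, the two ranges of $\varepsilon$ and the two density cases of [1].
3. **One sum.** The distorted pairs are counted directly, for the tree and the ultrametric together.

Several ideas are inherited. Discounting a path that the tree will keep comes from [2, 3], and the set $B$ below is essentially a petal. Instances consisting of a cluster and a protected shortest path, with discounts recomputed in each instance, also appear in [8]. From [1] come the search for a threshold good for all $\varepsilon$, the use of intervals overlapping at most twice, the charge $|A||B|$ per split, and the allowance of $O(\varepsilon n)$ bad pairs per vertex. The covering argument is the standard one for the Hardy–Littlewood maximal inequality on the line.

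## 2. Splitting a graph in two

For $X\subseteq V$, let $d_X$ be the metric of the induced graph $G[X]$. Paths are simple. "Shortest" refers to $w$, and "cheapest" refers to the prices defined next.

An *instance* is a pair $(X,P)$, where $G[X]$ is connected and $P$ is a shortest path in $G[X]$, possibly a single vertex. The first vertex $s$ of $P$ is the *root*. Put $R=R_X=\max_{v\in X}d_X(s,v)$. Give the edges of $G[X]$ the prices
$$\ell=2w\ \text{ on }P,\qquad \ell=3w\ \text{ elsewhere},$$
and let $D(v)$ be the price of a cheapest path from $s$ to $v$ in $G[X]$. Note that $P$ is a cheapest path.

Suppose $|X|\ge2$. If $w(P)\ge R/2$, let $Q=P$. Otherwise let $Q$ be a cheapest path from $s$ to a vertex $z$ with $d_X(s,z)=R$. In both cases $Q$ is a cheapest path from $s$, and its length $L=w(Q)$ is at least $R/2$.

Now discount $Q$: let $\ell'=\ell-w$ on $Q$ and $\ell'=\ell$ elsewhere. Define $D'$ from $\ell'$ as $D$ was defined from $\ell$. The *saving* of $v$ is
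$$f(v)=D(v)-D'(v).$$
Choose any $r\in(L/2,L)$, and split $X$ into
$$A=\{f\le r\},\qquad B=\{f>r\}.$$

**Lemma 3.**

(a) *We have $0\le f\le L$, and $f(q)=w(Q[s,q])$ for $q\in Q$. Hence $Q$ consists of a path $Q_A$ in $A$, an edge $ab$, and a path $Q_B$ in $B$, where $w(Q_A)\le r$ and $w(Q_B)\le r$.*

(b) *If $Q\ne P$, then $P$ lies in $A$.*

(c) *Every $\ell$-cheapest path from $s$ to a vertex of $A$ lies in $A$.*

(d) *Every $v\in B$ has an $\ell'$-cheapest path from $s$ that consists of $Q_A$, the edge $ab$, and a path $\gamma$ in $B$.*

*Proof.* (a) The discount lowers the price of any path by at most $L$, and that of $Q$ by exactly $L$. So $0\le f\le L$, and $Q$ remains cheapest, as do its initial segments. This gives the formula for $f(q)$. Then $w(Q_A)=f(a)\le r$ and $w(Q_B)=L-f(b)<L-r<r$.

(b) Since $\ell'\ge\ell/2$, we have $f\le D/2$. On $P$ this gives $f\le w(P)<R/2\le L/2<r$.

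(c) If $xy$ is a step of such a path, then $D(y)-D(x)=\ell(xy)\ge D'(y)-D'(x)$. So $f$ does not decrease along the path.

(d) Take an $\ell'$-cheapest path from $s$ to $v$, and let $q$ be its last vertex on $Q$. Since $Q$ is $\ell'$-cheapest, we may assume that the path begins with $Q[s,q]$. Each later step $xy$ is undiscounted, so $D'(y)-D'(x)=\ell(xy)\ge D(y)-D(x)$. Thus $f$ does not increase from $q$ to $v$. As $f(v)>r$, this part of the path lies in $B$, and in particular $q\in Q_B$. ∎

Both $(A,P\cap A)$, rooted at $s$, and $(B,Q_B)$, rooted at $b$, are instances. Indeed, $G[A]$ and $G[B]$ are connected by (c) and (d). The path $P\cap A$ is an initial segment of $P$ by (a) and (b). The path $Q_B$ is shortest in $G[B]$: either it is a subpath of $P$, or $\ell=3w$ throughout $G[B]$ and it is $\ell$-cheapest.

Recurse on these two instances, stopping at single vertices, and set
$$T_X=T_A\cup\{ab\}\cup T_B .$$
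This is a spanning tree of $G[X]$.

**Lemma 4.** *For every choice of thresholds, $T_X$ contains $P$, and $d_{T_X}(s,v)\le D(v)$ for all $v\in X$.*

*Proof.* Induct on $|X|$; single vertices are trivial. The tree contains $P\cap A$, $ab$ and $Q_B$, so it contains $P$. The instance on $A$ has prices $\ell$, so (c) and induction give the bound for $v\in A$.

Let $v\in B$, and take $\gamma$ from (d), so that
$$D'(v)=\ell'(Q_A)+\ell'(ab)+\ell'(\gamma).$$
Note that $w\le\ell'$ on every edge. If $Q\ne P$, the instance on $B$ has prices $\ell'$. By induction,
$$d_{T_X}(s,v)\le \ell(Q_A)+w(ab)+\ell'(\gamma)\le D'(v)+w(Q_A).$$
If $Q=P$, the instance on $B$ has prices $\ell$, and the tree contains $Q_A$. By induction,
$$d_{T_X}(s,v)\le w(Q_A)+w(ab)+\ell(\gamma)\le D'(v)+w(Q_B).$$
In both cases (a) gives $d_{T_X}(s,v)\le D'(v)+r<D(v)$, because $f(v)>r$. ∎

Start the recursion with $X=V$ and any one-vertex path, and let $T=T_V$. Call the sets $X$ that occur *clusters*. Since $D\le3R$, Lemma 4 gives
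$$\operatorname{diam}T_X\le 6R_X. \tag{1}$$

Rescale the saving to $g_X=\max(0,\,2f/L-1)$. This function maps $X$ into $[0,1]$ and attains both $0$ and $1$. Choosing $r$ amounts to choosing any $\rho\in(0,1)$ and splitting $X$ into $\{g_X\le\rho\}$ and $\{g_X>\rho\}$.

Both $D$ and $D'$ are $3$-Lipschitz for $d_X$, so $g_X$ has Lipschitz constant at most $12/L\le24/R_X$. A closed ball of $G$ contains the shortest paths from its centre to its points. Therefore:
$$\text{if a ball of $G$ of radius $h$ lies in $X$, then $g_X$ varies on it by at most $48h/R_X$.}\tag{2}$$
The estimates (1) and (2) are the only ones we need from this section.

## 3. Choosing the threshold

**Lemma 5.** *Let $|X|=m$, and let $g:X\to[0,1]$ attain $0$ and $1$. There is $\rho\in(0,1)$ with the following property. Let $k$ be the size of the smaller of $\{g\le\rho\}$ and $\{g>\rho\}$. For every $\delta>0$, the number $W$ of points with $|g-\rho|<\delta$ satisfies*
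$$W^2\le128\,\delta^2m\,(k+W).$$

*Proof.* List the points as $v_1,\dots,v_m$ in nondecreasing order of $g$, and give $v_i$ mass $1/\sqrt{\min(i,m+1-i)}$. The total mass is at most $\sum_{i\le m}\sqrt{2/i}\le M$, where $M=\sqrt{8m}$. Call an open interval $I\subset\mathbb R$ *heavy* if $g^{-1}(I)$ has mass greater than $2M|I|$.

Suppose the heavy intervals cover $[0,1]$, and take a minimal finite subcover. Among three intervals with a common point, one lies in the union of the other two. So no point is covered three times, and the masses of the intervals sum to at most $2M$. But their lengths sum to at least $1$, so their masses sum to more than $2M$. This is a contradiction.

Choose $\rho\in[0,1]$ in no heavy interval. Short intervals around a value of $g$ are heavy, so $0<\rho<1$. Put $j=|\{g\le\rho\}|$. The $W$ points in question have indices between $j-W+1$ and $j+W$, so each has mass at least $1/\sqrt{k+W}$. Since $(\rho-\delta,\rho+\delta)$ is not heavy, $W/\sqrt{k+W}\le4M\delta$. Squaring gives the claim. ∎

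## 4. Proof of Theorem 1

Split each non-singleton cluster $X$ into $A_X$ and $B_X$ at the threshold $\rho_X$ that Lemma 5 gives for $g_X$. Let $U(u,v)=\operatorname{diam}T_X$, where $X$ is the smallest cluster containing $u$ and $v$. These diameters are monotone under inclusion of clusters, so $U$ is an ultrametric. Clearly $d\le d_T\le U$.

Fix $t>0$, and put $\delta=288/t$ and $c=128\delta^2$. Call $v$ a *bad partner* of $u$ if $U(u,v)>t\,d(u,v)$. Let $\deg u$ be the number of bad partners of $u$.

Suppose $\deg u>0$. Let $v$ be its farthest bad partner, and let $S$ be the ball of radius $d(u,v)$ around $u$. *Assign* $u$ to the smallest cluster $X$ that contains $S$. By (1),
$$t\,d(u,v)<U(u,v)\le\operatorname{diam}T_X\le6R_X .$$
By (2), $g_X$ therefore varies on $S$ by less than $\delta$. The ball $S$ meets both $A_X$ and $B_X$, so it lies in the window $\{|g_X-\rho_X|<\delta\}$. In particular, this window contains $u$ and all its bad partners.

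Let $W$ be the size of this window, $m=|X|$ and $k=\min(|A_X|,|B_X|)$. At most $W$ vertices are assigned to $X$, and each has at most $W$ bad partners. Lemma 5 says that $W(W-cm)\le cmk$. Hence
$$\sum_{u\text{ assigned to }X}(\deg u-cn)\le W\max(0,\,W-cm)\le cmk\le2c\,|A_X||B_X| .$$
Every pair of vertices is separated exactly once, so $\sum_X|A_X||B_X|=\binom n2$. Summing over $X$ gives
$$\sum_{u\in V}\deg u\le cn^2+2c\binom n2\le6c\binom n2 .$$
So there are at most $3c\binom n2$ bad pairs, and $3c=384\cdot288^2/t^2<(6000/t)^2$.

For the moments, put $N=\binom n2$. By the bound just proved, the $j$th largest distortion is at most $6000\sqrt{N/j}$. This settles $q=\infty$. For finite $q$, the $\ell_q$-distortion is at most
$$6000\Bigl(N^{q/2-1}\sum_{j=1}^N j^{-q/2}\Bigr)^{1/q}.$$
The sum is $O(N^{1-q/2})$ for $q<2$, $O(\log n)$ for $q=2$, and $O(1)$ for $q>2$. This gives the stated bounds. ∎

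**Remark.** For the ultrametric theorem alone, Section 2 is unnecessary. Take $g_X=d(s,\cdot)/\operatorname{diam}X$, where $s$ belongs to a diametral pair of $X$, and label $X$ by $\operatorname{diam}X$. The same count, with $\delta=2/t$, gives scaling distortion $40/\sqrt\varepsilon$.

## 5. Proof of Theorem 2

We run the recursion of Section 2 with random thresholds. The rule combines the doubly exponential size scales of Seymour [10] with the truncated exponential distribution used by Bartal [4]. For $i\ge1$ put
$$x_i=\frac1{i+1},\qquad h_i=x_i-x_{i+1}=\frac1{(i+1)(i+2)},\qquad\lambda_i=2^{i-1}.$$

**The rule.** Consider a cluster $X$ of size $m\ge2$. Write $g=g_X$ and $F(x)=|\{g<x\}|$. The threshold will almost surely differ from all values of $g$, so $g$ and $1-g$ offer the same splits. Replacing $g$ by $1-g$ if necessary, assume $F(x_1)\le m/2$.

Let $i\ge1$ be the least index with $F(x_{i+1})>m2^{-\lambda_{i+1}}$. It exists because $F(x)\ge1$ for $x>0$. Then
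$$F(x_{i+1})>m4^{-\lambda_i},\qquad F(x_j)\le m2^{-\lambda_j}\quad\text{for all }j\le i.\tag{3}$$

Draw $\rho\in(x_{i+1},x_i)$ with density proportional to $e^{-\beta x}$, where $\beta=3\lambda_i/h_i$. On this interval the density equals $\beta(\Pr[\rho>x]+\theta)$, where $\theta=1/(e^{3\lambda_i}-1)\le8^{-\lambda_i}$. Since $\lambda_i\theta\le4^{-\lambda_i}$, for all real $y$ and all $\delta>0$ we get
$$\Pr[y<\rho<y+\delta]\le\frac{3\delta}{h_i}\Bigl(\lambda_i\Pr[\rho>y]+4^{-\lambda_i}\Bigr).\tag{4}$$

**The pairs.** Fix $\varepsilon$. For a given $u$, the vertices $v\ne u$ for which the ball of radius $d(u,v)$ around $u$ has at most $\varepsilon n$ points all lie in one such ball. That ball also contains $u$, so there are at most $\varepsilon(n-1)$ of them. It therefore suffices to treat an ordered pair $(u,v)$ whose ball $S$ has more than $\varepsilon n$ points.

For a cluster $X\supseteq S$, put $\delta_X=48\,d(u,v)/R_X$. By (2), $g_X$ varies on $S$ by at most $\delta_X$. Let $X^*$ be the smallest cluster containing $S$. By (1),
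$$d_T(u,v)\le\frac{288}{\delta_{X^*}}\,d(u,v).\tag{5}$$

**A potential.** Let $j$ be the least index with $\lambda_j\ge\Lambda$. Then $\lambda_j<2\Lambda$ and $1/h_j=O(\log^2(2\Lambda))$. Follow the clusters containing $S$ down the recursion. Define the potential to be $\log_2(|X|/|S|)+\lambda_j$ while $S$ lies in the current cluster $X$, and $0$ once $S$ is split. It starts below $3\Lambda$ and never increases.

Condition on the history up to a cluster $X\supseteq S$ with $\delta_X<h_j$. Let $Z$ be the drop in potential when $X$ is split. We claim that
$$\frac{\Pr[X^*=X]}{\delta_X}\le\frac{6\,\mathbb E Z}{h_j}.\tag{6}$$
Let $i$ be the index chosen at $X$, and let $y=\min_S g$. Almost surely, $S$ is split only if $y<\rho<y+\delta_X$.

Suppose $i>j$. If $S$ were split, then $y<x_{j+1}$, and so $g<x_j$ on $S$. By (3) this would give $|S|\le n2^{-\Lambda}<\varepsilon n$, a contradiction. So the left side of (6) is zero.

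Suppose $i\le j$. If $\rho>y$, then either $S$ is split, or it lies in the lower part, which by (3) has at most $m2^{-\lambda_i}$ points. Either way $Z\ge\lambda_i$. If $\rho<y$, then $S$ lies in the upper part, and (3) gives $Z\ge-\log_2(1-4^{-\lambda_i})\ge4^{-\lambda_i}$. Hence each of the two terms in parentheses in (4) is at most $\mathbb EZ$. Since $h_i\ge h_j$, this proves (6).

Take expectations in (6) and sum over the steps. The drops total less than $3\Lambda$. The outcomes with $\delta_{X^*}\ge h_j$ contribute at most $1/h_j$ to $\mathbb E[1/\delta_{X^*}]$. Thus
$$\mathbb E\,\frac1{\delta_{X^*}}\le\frac{1+18\Lambda}{h_j}=O\bigl(\Lambda\log^2(2\Lambda)\bigr).$$
With (5), this is the required bound. Every fixed power of it is integrable over $\varepsilon\in(0,1)$, which gives the statement about $L_q$ norms. ∎
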